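# Groups with prescribed Poincaré profiles at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Coz constructed amenable groups whose Poincaré profiles are at most $n/\rho(\log n)$, with a matching lower bound along a subsequence when $\rho$ is at most polylogarithmic. We remove the polylogarithmic restriction. When $\rho\gtrsim\log$, we also obtain matching bounds for every $n$. A second construction, without amenability, prescribes the profiles for every $n$ and all finite $p$ in a much larger range. For example, $n/(\log n)^a$ for every $a\ge0$, and $n^\alpha$ for every $\alpha\in(1/2,1]$, are separation profiles of finitely generated groups.

## 1. Introduction

For a finite graph $\Gamma$ and $1\le p<\infty$, put
$$h_p(\Gamma)=\inf_{f\text{ nonconstant}}\frac{\|df\|_p}{\|f-\bar f\|_p},\qquad \|df\|_p^p=\sum_{xy\in E\Gamma}|f(x)-f(y)|^p,$$
where $\bar f$ is the mean of $f$. The *Poincaré profile* $\Pi_{G,p}(n)$ of a finitely generated group $G$ is the maximum of $|\Gamma|h_p(\Gamma)$ over subgraphs of its Cayley graph with $2\le|\Gamma|\le n$ vertices. Using the vertex gradient of [HMT1, LC] changes this by a factor depending only on the degree. Up to multiplicative constants in the value and the argument, these profiles are monotone under passing to subgroups, and $\Pi_{G,1}$ is the separation profile of [BST]; see [HMT1].

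### Previous results

Call $\rho:[1,\infty)\to[1,\infty)$ *admissible* if it is unbounded and both $\rho(x)$ and $x/\rho(x)$ are non-decreasing. The best realization theorem I know is due to Le Coz [LC], who uses the diagonal products of Brieussel and Zheng [BZ]. For each admissible $\rho$, he obtains an elementary amenable group of exponential growth and asymptotic dimension one with $\Pi_p(n)\lesssim n/\rho(\log n)$. His lower bounds hold for infinitely many $n$, and have the following orders:

- $4^{-p}n/\rho(\log n)$, if $\rho^{-1}(x)/\exp(x^\alpha)$ is non-decreasing for some $\alpha>0$ (his main theorem);
- $4^{-p}n/\rho(\log n)^{1/(1-a)}$, if $\rho^{-1}(x)/x^{1/a}$ is non-decreasing for some $a\in(0,1/2)$;
- $4^{-p}n/\rho(\log n)^2$ in general.

Profiles are known at every scale for particular families. These give $n^{1-1/d}$ for groups of polynomial growth, a countable dense set of powers $n^\alpha$ for hyperbolic groups [HMT1], and $n/\log n$ for the lamplighter and for polycyclic groups of exponential growth [HMT2]. Hume [H] obtained continuum many separation profiles by small cancellation, without determining them at every scale.

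### New results

**Theorem A.** *There are universal constants $c,C>0$ with the following property. Let $\rho$ be any admissible function, normalized by $\rho(1)=1$. There is a four-generated elementary amenable group $\Delta$, of exponential growth and asymptotic dimension one, such that for all $p\in[1,\infty)$,*
$$\Pi_{\Delta,p}(n)\le C\,\frac n{\rho(\log n)}\quad\text{for all }n\ge3,\tag{1}$$
$$\Pi_{\Delta,p}(n)\ge \frac cp\,\frac n{\rho(\log n)}\quad\text{for infinitely many }n.\tag{2}$$
*If $\rho(x)\gtrsim\log x$, then $\Delta$ can be chosen so that (1) and (2) both hold for every $n\ge3$, with $c$ depending on $\rho$.*

Thus the conclusion of Le Coz's main theorem holds throughout the range from $n/\log n$ to $n$, and $4^{-p}$ improves to $1/p$.

**Theorem B.** *Let $L:[1,\infty)\to[1,\infty)$ be non-decreasing and satisfy one of the following conditions.*

- **(I)** *$L(x^2)\lesssim L(x)$.*
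- **(II)** *For some $q>2$ and $a>1/(q-2)$, the function $L(x)/x^{1/q}$ is non-increasing and $L(x)\gtrsim(\log x)^a$.*

*Then there is a finitely generated group $G$ such that, for all $p\in[1,\infty)$ and all $n\ge2$,*
$$\Pi_{G,p}(n)\asymp n\,\omega_p(n),\qquad \omega_p(n)=\sup_{1\le m\le n}\frac{(m/n)^{1/p}}{L(m)},$$
*with constants depending on $L$ and $p$. In particular, $\Pi_{G,p}(n)\asymp n/L(n)$ for every $p$ in case (I), and for $p\le q$ in case (II).*

Case (I) realizes $n/\rho(\log n)$ at every scale for every admissible $\rho$. It also realizes $n/(\log n)^a$ for every $a\geq 0$. Case (II) realizes $n\exp(-(\log n)^\beta)$ for $0<\beta<1$, and gives
$$\Pi_{G,p}(n)\asymp n^{\max(\alpha,\,1-1/p)}\qquad\text{for any prescribed }\alpha\in(1/2,1).$$

I do not obtain profiles at or below $\sqrt n$. When $\rho\not\gtrsim\log$, the amenable examples are proved sharp only along a subsequence.

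Section 3 proves Theorem A. Sections 4–6 prove Theorem B and are independent of Section 3.

## 2. Two elementary estimates

Let $h(\Gamma)=\min_{0<|E|\le|\Gamma|/2}|\partial E|/|E|$, where $\partial E$ is the edge boundary of the vertex set $E$.

**Lemma 1.** *Let $\Gamma$ have $n\ge2$ vertices and degree at most $D$.*

*(a) We have $h_p(\Gamma)\ge h(\Gamma)/(2Dp)$.*

*(b) Suppose that $\Phi:V\Gamma\to\ell^p$ satisfies $\|\Phi(x)\|\ge1/2$ for all $x$, and that $\Phi(x),\Phi(y)$ have disjoint supports for at least a third of the ordered pairs $(x,y)$. Then*
$$h_p(\Gamma)\le12\Big(\frac1n\sum_{xy\in E\Gamma}\|\Phi(x)-\Phi(y)\|^p\Big)^{1/p}.$$
*In particular, $h_p(\Gamma)\le24D$.*

*Proof.* (a) This is Matoušek's extrapolation argument [Mat]. Let $f$ have median zero and put $g=\operatorname{sgn}(f)|f|^p$. The coarea formula and Hölder's inequality give
$$h(\Gamma)\|f\|_p^p\le\|dg\|_1\le pD\|df\|_p\|f\|_p^{p-1}.$$
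Finally, $\|f-\bar f\|_p\le2\|f\|_p$.

(b) For independent uniform vertices $x,y$,
$$\tfrac16\le(\mathbb E\|\Phi(x)-\Phi(y)\|^p)^{1/p}\le2(\mathbb E\|\Phi(x)-\bar\Phi\|^p)^{1/p}.$$
Apply the definition of $h_p$ to each coordinate and sum the $p$-th powers. For the last assertion, take $\Phi(x)=\delta_x$. ∎

## 3. Amenable groups

We use a variant of the diagonal product of [BZ] with three lamp generators. This gives a uniform spectral gap for a large family of finite subgroups, whose orders we can compute exactly.

### 3.1 A spectral gap

The following is an instance of the angle criterion of Dymara–Januszkiewicz and Ershov–Jaikin-Zapirain; see [EJ]. We include a proof.

**Lemma 2.** *Let a finite group $H$ be generated by elementary abelian $5$-groups $X_1,X_2,X_3$, any two of which generate a nilpotent group of class at most two. Let $P_i$ be averaging over right translations by $X_i$. Then, for $f\in\ell^2(H)$,*
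$$\|f-\bar f\|_2^2\le10\sum_{i=1}^3\langle f,(1-P_i)f\rangle.$$

*Proof.* Put $\varepsilon=5^{-1/2}$. Consider a nontrivial irreducible unitary representation of $\langle X_i,X_j\rangle$. Commutators act by scalars. If they all act trivially, the representation is one-dimensional and $P_iP_j=0$.

Otherwise, for some $y\in X_j$, the scalars by which the elements $[x,y]$ act define a character of $X_i$ of order five. If $u$ is an $X_i$-invariant unit vector, then $u,yu,\dots,y^4u$ are eigenvectors for distinct characters of $X_i$, so they are orthonormal. They all have the same inner product with any $X_j$-invariant vector. Bessel's inequality gives $\|P_iP_j\|\le\varepsilon$ in this representation.

Orthogonal projections satisfy $\|P_i+P_j\|\le1+\|P_iP_j\|$. Hence the spectrum of $A_{ij}=2-P_i-P_j$ on $\ell^2(H)$ lies in $\{0\}\cup[1-\varepsilon,2]$. For $A=\sum_i(1-P_i)$ we get
$$A^2+A=\sum_{i<j}A_{ij}^2\ge2(1-\varepsilon)A.$$
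The nonzero eigenvalues of $A$ are therefore at least $1-2\varepsilon>1/10$. Its kernel consists of the constants. ∎

### 3.2 The construction

Let $U=\langle a,b\rangle$ be the Heisenberg group of order $5^3$, and let $Q_0=U\times\langle c\rangle$, with $c$ of order five.

For each $d\ge1$ there is a finite $5$-group $Q_d=\langle a,b,c\rangle$ such that:

- $a^5=b^5=c^5=1$, and any two of these elements generate a group of class at most two;
- the normal subgroup $[\langle a,b\rangle,\langle c\rangle]$ has order exactly $5^d$.

To see this, take the elementary matrices $E_{12}(z),E_{23}(z),E_{31}(z)$ over $\mathbb F_5[z]/(z^m)$. They generate a $5$-group with the first property. It contains all $E_{12}(z^{1+3k})$, by the commutator relations, so its order tends to infinity with $m$. The indicated normal subgroup has index at most $5^4$. Since we are in a $5$-group, for large $m$ it has a subgroup of index $5^d$ that is normal in the whole group. Take the quotient by that subgroup.

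Fix nonnegative integers $d_0=0,d_1,d_2,\dots$. Index the coordinates of $\prod_{k\ge0}\bigoplus_{\mathbb Z}Q_{d_k}$ by pairs $(k,i)$. Let $a_i$ and $b_i$ have entries $a$ and $b$, respectively, at $(k,i)$ for every $k$. Let $c_j$ have entry $c$ at $(k,j-2k)$ for every $k$. All other entries are trivial.

Let $N$ be generated by these elements, and let $t$ act by the shift that increases their indices by one. Set
$$\Delta=N\rtimes\langle t\rangle=\langle a_0,b_0,c_0,t\rangle.$$
For finite $I,J\subset\mathbb Z$, put $H(I,J)=\langle a_i,b_i,c_j:i\in I,\ j\in J\rangle$. Then
$$\log_5|H(I,J)|=3|I|+|J|+\sum_{k\ge1}d_k\,\#\{(i,j)\in I\times J:j-i=2k\}.\tag{3}$$

Indeed, if $j-i=2k>0$, then $[\langle a_i,b_i\rangle,\langle c_j\rangle]$ is the normal subgroup of order $5^{d_k}$ in the single coordinate $(k,i)$. Otherwise it is trivial. Let $M$ be the direct product of these subgroups over $I\times J$. The group $H(I,J)/M$ is a quotient of $U^I\times(\mathbb Z/5)^J$. It also surjects onto that group, by projection to the row $k=0$. This proves (3).

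In particular, $N$ is locally finite. So $\Delta$ is elementary amenable, and it has asymptotic dimension one by the extension inequality for asymptotic dimension [DS]. It has exponential growth because it contains $\langle a_0,t\rangle=(\mathbb Z/5)\wr\mathbb Z$.

**Lemma 3.** *Let $I,J\subset[0,R]$, where $R\geq1$, and put $H=H(I,J)$. The subgraph $Y$ induced on $\{gt^i:g\in H,\ 0\le i\le R\}$ satisfies $h(Y)\ge1/(121(R+1))$.*

*Proof.* For $E\subset Y$, put $f_i(g)=1_E(gt^i)$. Let $S_i$ be averaging over $\langle a_i\rangle$ if $i\in I$, and the identity otherwise. Since $gt^ia_0=ga_it^i$, the norm $\|f_i-S_if_i\|_1$ is at most twice the number of $a_0$-edges of $\partial E$ in $Ht^i$.

The product $P=S_0\cdots S_R$ is averaging over $\langle a_i:i\in I\rangle$, and
$$f_0-Pf_R=\sum_{i=0}^RS_0\cdots S_{i-1}(f_i-S_if_i)+\sum_{i=0}^{R-1}S_0\cdots S_i(f_i-f_{i+1}).$$
These operators are $\ell^1$-contractions, and $\sum_i\|f_i-f_{i+1}\|_1$ counts the $t$-edges of $\partial E$. Adding the term $P(f_R-f_0)$, we obtain
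$$\langle f_0,(1-P)f_0\rangle\le\|f_0-Pf_0\|_1\le2|\partial E|.$$

The same holds for $\langle b_i:i\in I\rangle$ and $\langle c_j:j\in J\rangle$. These three groups satisfy the hypotheses of Lemma 2, as one checks coordinatewise. Hence $\|f_0-\bar f_0\|_2^2\le60|\partial E|$.

After replacing $E$ by its complement if necessary, $\bar f_0\le1/2$, so $\|f_0\|_1\le120|\partial E|$. Since $\|f_i-f_0\|_1\le|\partial E|$, we get $|E|\le121(R+1)|\partial E|$. ∎

### 3.3 Proof of Theorem A

An admissible function is continuous and satisfies $\rho(sx)\le s\rho(x)$ for $s\ge1$. For integers $r\ge1$, put
$$F(r)=\max\{x:\rho(x)\le r\},\qquad \sigma(r)=\lfloor\log_2(F(r)/r)\rfloor.$$
Then $\rho(F(r))=r$, and $\sigma$ is nonnegative and non-decreasing.

Let $\tau$ be a non-decreasing integer sequence with $\tau(0)=0$ and $\tau(k)\le\sigma(k)$ for $k\ge1$. Set $d_k=2^{\tau(k)}-1$ if $\tau(k)>\tau(k-1)$, and $d_k=0$ otherwise. Thus
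$$2^{\tau(r)}\le1+\sum_{k\le r}d_k\le2^{\tau(r)+1}.\tag{4}$$
Write $H_R=H([0,R],[0,R])$.

**The upper bound, for any such $\tau$.** By (3) and (4), $\log_5|H_{2r}|\le18F(r)$. Hence $6r|H_{2r}|\le e^{32F(r)}$.

Let $\pi:\Delta\to\mathbb Z$ be the projection. Each component of a slab $\{g:|\pi(g)-kr|<r\}$ has at most $2r|H_{2r}|$ vertices. Writing $Z_k(g)$ for the component containing $g$, define
$$\Phi(g)=\sum_{k\in\mathbb Z}\big(1-|\pi(g)/r-k|\big)_+\,\delta_{(k,Z_k(g))}.$$
This sum has at most two nonzero terms, and their coefficients add to one. So $\|\Phi(g)\|\ge1/2$, and $\Phi$ is $2/r$-Lipschitz. For fixed $g$, the supports of $\Phi(g)$ and $\Phi(g')$ meet for at most $4r|H_{2r}|$ elements $g'$. Lemma 1(b) gives $h_p(\Gamma)\lesssim1/r$ whenever $|\Gamma|\ge e^{32F(r)}$.

Let $m=|\Gamma|\ge3$. If $\rho(\log m)>32$, take for $r$ the largest integer strictly below $\rho((\log m)/32)$. Then $32F(r)<\log m$ and $r\ge\rho(\log m)/64$. Otherwise, use the uniform bound on $h_p$. In both cases $h_p(\Gamma)\lesssim1/\rho(\log m)$. Since $m/\rho(\log m)$ is non-decreasing for $m\ge3$, this proves (1).

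**The lower bound for arbitrary $\rho$.** Take $\tau(k)=\sigma(k)$ for $k\geq1$. By (3) and (4),
$$\log_5|H_{4r}|\ge2r\,2^{\sigma(r)}\ge F(r).$$
Thus $n=(4r+1)|H_{4r}|$ satisfies $\rho(\log n)\ge r$. Lemmas 3 and 1(a) give (2) at each such $n$.

**Every $n$, when $\rho\gtrsim\log$.** Now $\sigma(s)=O(s)$. Define
$$\tau(k)=\min\{\sigma(k),\tau(k-1)+1\}.$$
Then $\tau(s+\sigma(s))\ge\sigma(s)$. Given a large $n$, put
$$s=\lceil\rho(\log n)\rceil,\quad r=s+\sigma(s),\quad R=6r,\quad S=\tau(3r),\quad T=\log_5\frac n{R+1}-3.$$
We have $R\lesssim\rho(\log n)$ and $0\le T<\log n$. We choose $I,J\subset[0,R]$ in two stages.

First insert the odd integers of $[0,R]$ one at a time into $I$, and then into $J$. Each insertion increases (3) by at most $2^{S+1}+1$. Inserting them all would give a value at least
$$2r\,2^{\tau(r)}\ge F(s)\ge\log n.$$
Stop just before the value exceeds $T$.

Next insert $0$ into $I$. By parity, this adds exactly $3$. For each $1\le u\le S$ there is $k\le3r$ with $d_k=2^u-1$, and inserting $2k$ into $J$ adds exactly $2^u$. We can therefore add any even integer between $0$ and $2^{S+1}-2$.

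So we can arrange $T\le\log_5|H(I,J)|\le T+3$. Equivalently,
$$n/125\le(R+1)|H(I,J)|\le n.$$
Lemmas 3 and 1(a) give (2). The finitely many remaining $n$ are handled by a single edge and a change of constant. ∎

## 4. The groups of Theorem B

From now on, constants may depend on $L$, and those in estimates involving $p$ may depend on $p$. The construction of $G$ does not depend on $p$.

In case (I) there is $A$ such that
$$L(x^s)\lesssim s^AL(x)\qquad(s\ge1).\tag{5}$$
It follows that $L(n)/L(m)\lesssim(1+\log(n/m))^A$ for $m\le n$, so $\omega_p\asymp1/L$. In case (II), $\omega_p=1/L$ for $p\le q$. In both cases $\omega_p(n)$ is non-increasing and $n\omega_p(n)$ is non-decreasing.

### 4.1 Subdivided expanders

For large $j$, choose a prime between $2^j$ and $2^{j+1}$. Let $B_j$ be the Cayley graph of $\mathrm{SL}_2$ over the corresponding prime field, with generators $E_{12}(2),E_{21}(2)$. These graphs are $4$-regular and have $\asymp8^j$ vertices. By the theorems of Selberg and Margulis (see [Lu]), there is $\gamma>0$ such that
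$$h(B_j)\ge\gamma,\qquad\operatorname{girth}(B_j)\ge\gamma j.$$

Obtain $\Theta_j$ by replacing each edge of $B_j$ by a path of length $L_j$, chosen as follows.

- In case (I), $L_j=\lceil L(8^j)\rceil$.
- In case (II), $L_j=\lceil L(n_j)\rceil$, where $n_j/L(n_j)=8^j$. Here $L$ is continuous, $n_j\le n_{j+1}\le64n_j$, and $L_j\gtrsim j^a$.

Let $N_j\asymp8^jL_j$ be the number of edges of $\Theta_j$. In both cases,
$$N_{j+1}\asymp N_j,\qquad L_j\asymp L(N_j),\qquad h(\Theta_j)\gtrsim1/L_j.\tag{6}$$
For the last estimate, suppose $E\subset\Theta_j$ has $D$ boundary edges. After complementing if necessary, it contains at most $D/\gamma$ vertices of $B_j$. Each subdivided edge meeting $E$ contains one of these vertices or a boundary edge. Hence $|E|\lesssim L_jD$.

### 4.2 Labellings

A labelling orients each edge and assigns it a letter. Traversing the edge backwards reads the inverse letter. The labelling is *reduced* if distinct directed edges leaving a vertex read distinct letters.

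A non-backtracking path in $\Theta_j$ is a *piece* if its word is also read on a path in $\bigsqcup_i\Theta_i$ that is not its image under a label-preserving automorphism of $\Theta_j$.

**Lemma 4.** *For sufficiently large $j_*$, the graphs $\Theta_j$, $j\ge j_*$, have a reduced labelling by a finite alphabet such that pieces in $\Theta_j$ have length at most $b_j$. Here $b_j,\ell_j$ are positive integers satisfying*
$$\ell_j\ge4L_j+8b_j,\qquad\operatorname{girth}(\Theta_j)>10\ell_j.\tag{7}$$
*Put $\lambda_j=8b_j/\ell_j$. In case (I), $\lambda_j\le1/(2L_j)$ and $N_j\le64^j$. In case (II), $\ell_j=12L_j$, $b_j=O(\log L_j)$, and $\Theta_j$ has at most $2L_j$ edge orbits under label-preserving automorphisms.*

*Proof. Case (I).* Take $b_j=\lceil\gamma j/1000\rceil$ and $\ell_j=\lfloor\gamma jL_j/11\rfloor$. The numerical conditions hold for large $j$. We construct the labelling with the Lovász local lemma, following Osajda's idea [O].

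Orient the edges and colour them properly with seven colours. This is already a reduced labelling. Add a second colour from a set of size $K$, treating the graphs in increasing order. At stage $j$, choose the second colours on $\Theta_j$ independently and uniformly.

For each $j_*\le i\le j$, consider pairs of distinct directed non-backtracking paths of length $b_i$, one in $\Theta_j$ and one in $\Theta_i$, that read the same word in the first labelling. The bad event is that their second colours also agree.

The paths are simple. Their edges in corresponding positions are distinct, by reducedness. The bad event therefore imposes at least $b_i/2$ independent equalities, and has probability at most $K^{-b_i/2}$. It involves at most $2b_i$ variables. Since $N_i\le64^i$ and $i=O(b_i)$, a given variable occurs in at most $\kappa^{b_i}$ such events, for a constant $\kappa$.

Give an event involving $v$ variables the weight $2^vK^{-b_i/2}$. For $K$ large, independently of $j$, the total weight of the events involving any one variable is at most
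$$\sum_i(4\kappa K^{-1/2})^{b_i}\le1/2.$$
So the product of $1-\text{weight}$ over the neighbours of an event with $v$ variables is at least $2^{-v}$. The asymmetric local lemma applies, and all bad events can be avoided. A word read on distinct non-backtracking paths in $\Theta_i$ and $\Theta_j$ then has length less than $\min(b_i,b_j)$.

*Case (II).* Let $W_j$ consist of the first $L_j$ letters of
$$(j,1)(j,2)(j,3)\cdots.$$
The numbers are written in binary, and the brackets and comma are letters. Label each subdivided edge, oriented by its generator, with $W_j$. Use disjoint copies of the alphabet for the two generators. This labelling is reduced and invariant under the finite group $\mathrm{SL}_2$.

For a suitable $b_j=O(\log(jL_j))=O(\log L_j)$, every non-backtracking path of length $b_j$ contains a complete block $(j,i)$ or its inverse. A block cannot be read across a branch vertex, since every $W_k$ begins with an opening bracket. So the only occurrences of this block are the evident ones in $\Theta_j$, and these form one orbit. By reducedness, the path is not a piece. With $\ell_j=12L_j$, condition (7) holds for large $j$. ∎

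In case (II), increase $j_*$ as required for (8) below, and give $\Theta_{j_*}$ a private copy of the alphabet. In both cases, discard unused letters.

Let $G$ be the group generated by the alphabet, with the words on closed paths in the $\Theta_j$ as relators. Let $X$ be its Cayley graph. A *cell of type $j$* is the image of a label-preserving map $\Theta_j\to X$. The cells cover $X$.

By (7), no cycle in a $\Theta_j$ is a concatenation of fewer than seven pieces. Attaching one cone to each distinct cell gives a simply connected graphical $C(7)$ complex. We use the following published facts [Gr; OP, §§6–7].

- **(F1)** The label-preserving maps $\Theta_j\to X$ are injective.
- **(F2)** Two distinct cells are disjoint or intersect in a tree. Three pairwise intersecting cells have a common vertex.
- **(F3)** The nerve of the cover by cells is $7$-systolic. In particular, it is a simply connected flag complex with no induced cycles of length $4$, $5$ or $6$.

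For a cell $C$, write $b_C,\ell_C,L_C$ for its parameters. The tree $C\cap C'$ has diameter at most $\min(b_C,b_{C'})$, since its non-backtracking paths are pieces.

For edges of $X$, write $e'\to_je$ if they lie in a common cell of type $j$, at distance at most $3\ell_j$ in that cell. Let $M_j$ be the maximum number of such $e$ for a fixed $e'$. The number of type-$j$ cells through $e'$ is at most the number of edge orbits of $\Theta_j$.

In case (I), this gives $M_j\le N_j^2\le64^{2j}$. In case (II), a ball of radius $3\ell_j$ in $\Theta_j$ has $O(L_j)$ edges, so $M_j=O(L_j^2)$, with a constant independent of $j_*$. Since $a(q-2)>1$, the series $\sum_jL_j^{2-q}(\log L_j)^q$ converges. We can therefore choose $j_*$ so that
$$\sum_{j\ge j_*}M_j\lambda_j^q\le1/2\qquad\text{in case (II)}.\tag{8}$$

### 4.3 The lower bound

By (F1), (6) and Lemma 1(a), $\Pi_{G,p}(n)\gtrsim n/L(n)$ for every $n\geq2$. This suffices in case (I).

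In case (II), the private alphabet gives a splitting $G=G_1*G_2$, where both factors have at least three elements and the Cayley graph of $G_2$ contains every $\Theta_j$ with $j>j_*$. The kernel of the retraction to $G_1$ contains $G_2*G_2*G_2$, and hence $G_2*F_2$, where $F_2$ is free of rank two.

The Cayley graph of $G_2*F_2$ contains the graph $Y$ obtained by attaching a complete rooted binary tree with $T$ vertices at every vertex of $\Theta_j$. For a function $f$ on $Y$, let $g(x)$ be its value at the root of the tree containing $x$. An edge at depth $i\geq1$ has at most $2^{-i}T$ vertices below it. Minkowski's inequality gives
$$\|f-g\|_p\le\sum_{i\ge1}(2^{-i}T)^{1/p}\|df\|_p\lesssim T^{1/p}\|df\|_p.$$
Also $\|g-\bar g\|_p\lesssim T^{1/p}L_j\|df\|_p$, by (6). Thus $h_p(Y)\gtrsim T^{-1/p}/L_j$.

For $1\le m\le n$, choose $N_j\asymp m$ and $T\asymp n/m$. Taking the supremum over $m$ and using subgroup monotonicity proves $\Pi_{G,p}(n)\gtrsim n\omega_p(n)$.

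## 5. Geometry of the cells

For the upper bound, we will define a test function on the cells through a base vertex and extend it outwards one layer at a time. This section describes those layers.

Fix a vertex $o\in X$ and regard $\{o\}$ as an extra cell. This attaches a cone over a simplex to the nerve, preserving the properties listed in (F3). The *level* of a cell is its distance from $\{o\}$ in the nerve. Its *parents* are the cells of the preceding level that meet it. Let $K_m$ be the union of the cells of level at most $m$.

The $1$-skeleton of a simply connected flag complex without induced $4$- or $5$-cycles is a bridged graph [Ch, Theorem 8.1]. We use two standard properties of bridged graphs: the parents of a vertex are pairwise adjacent, and adjacent vertices of the same level have a common parent.

**Lemma 5.** *If two cells of the same level meet, their sets of parents are nested.*

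*Proof.* We recall this familiar property of $7$-systolic complexes. Let $v_1,v_2$ be the two cells and $u$ a common parent. Suppose each $v_i$ has a parent $u_i$ not adjacent to $v_{3-i}$. Then $u_1,u_2$ are not adjacent, since otherwise there is an induced $4$-cycle.

Choose a common parent $w_i$ of $u$ and $u_i$. The vertices $w_1,w_2$ are equal or adjacent. If some $w_i$ is adjacent to both $u_1$ and $u_2$, there is an induced $5$-cycle. Otherwise $v_1v_2u_2w_2w_1u_1$ is an induced $6$-cycle. ∎

For a cell $C$ of level $m+1$, put $T_C=C\cap K_m$. Let $d_C$ denote its intrinsic metric.

**Lemma 6.** *Let $C$ have level $m+1$.*

*(a) The graph $T_C$ is a tree of diameter at most $2b_C$. If $d_C(x,T_C)\le4\ell_C$, there is a unique non-backtracking path in $C$ of length at most $4\ell_C$ from $x$ to $T_C$ that meets $T_C$ only at its end. Call it the stem of $x$, and call its end $r_C(x)$.*

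*(b) If another cell $C'$ of level $m+1$ meets $C$, then $T_C\cap T_{C'}\ne\emptyset$. For $x\in C\cap C'$, the two stems coincide and have length at most $\min(b_C,b_{C'})$.*

*(c) Every $X$-geodesic from $o$ to a vertex $x\in C\setminus K_m$ ends with a path in $C$ from $T_C$ to $x$.*

*Proof.* (a) For $m=0$, we have $T_C=\{o\}$. Otherwise $T_C$ is the union of the intersections of $C$ with its parents. These are trees of diameter at most $b_C$, and they pairwise meet by (F2). Their union has intrinsic diameter at most $2b_C$, so it is a tree by the girth bound. Two different stems would produce a cycle of length at most $8\ell_C+2b_C$, contradicting (7).

(b) A common parent and (F2) show that the tree $C\cap C'$ meets $K_m$. A shortest path from $x$ to $K_m$ in this tree is the stem in both cells.

(c) Consider a nontrivial $X$-geodesic $\eta$ contained in $K_{m+1}$, whose first vertex is its only vertex in $K_m$. We claim that it lies in every cell of level $m+1$ containing its last vertex.

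Its last edge lies in some such cell $D$. By induction on the length, $\eta\subset D$. If the last vertex also lies in $D'\ne D$, then $\eta$ has length at most $3b_D$ by (a) and (b). It is therefore the reversed stem, and lies in $D'$. This proves the claim.

It follows that a geodesic in $K_{m+1}$ cannot leave $K_m$ and return. The excursion would lie in one cell $D$ and have both ends in $T_D$. Its length would be at most $2b_D$, giving a cycle of length at most $4b_D$.

Every finite path lies in some $K_M$. Descending induction on $M$ now shows that each $K_m$ is convex. Apply the claim to the last portion of a geodesic from $o$ to $x$. ∎

Define the *shadow* $P(x)\subset K_1$ as follows. If $x\in K_1$, put $P(x)=\{x\}$. Otherwise, start with all cells of least level containing $x$, and repeatedly pass to all their parents until level two is reached. Let $P(x)$ be the union of $T_D$ over the resulting cells $D$.

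By construction, if $C$ has level $m+1\ge2$, then
$$P(z)\subset P(x)\qquad(x\in C\setminus K_m,\ z\in T_C).\tag{9}$$

**Lemma 7.** *For $x\ne o$, the shadow $P(x)$ is connected and avoids $o$. It meets each level-one cell $C$ in a set of $d_C$-diameter at most $2b_C$. Every geodesic from $o$ to $x$ meets $P(x)$.*

*Proof.* Assume $x\notin K_1$. By Lemma 5 and induction, the cells obtained at each level pairwise meet. The trees $T_D$ therefore pairwise meet, by Lemma 6(b). None contains $o$. By (F2), the nonempty trees $D\cap C$ also pairwise meet, which gives the diameter bound. The last assertion follows by induction from Lemma 6(c) and (9). ∎

## 6. The upper bound in Theorem B

Fix $p$ and a subgraph $\Gamma\subset X$ with $n\ge2$ vertices. It suffices to show $h_p(\Gamma)\lesssim\omega_p(n)$.

Choose $o\in X$ minimizing $\sum_{y\in\Gamma}d(o,y)$, and write $|z|=d(o,z)$. For an edge $e$ at $o$, let $V_e$ be the set of vertices of $\Gamma$ reached by some geodesic from $o$ starting with $e$. Comparing $o$ with the other endpoint of $e$ gives
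$$|V_e|\le n/2.\tag{10}$$

If $z$ lies in a level-one cell $C$, then $|z|=d_C(o,z)$ by Lemma 6(c). When $0<|z|\le4\ell_C$, let $e(z)$ be the edge at $o$ on its stem. This is independent of $C$, by Lemma 6(b).

Say that $x$ is *attached* to a level-one cell $C$ if $P(x)$ contains a point $z\in C$ with $|z|>\ell_C$. In that case all of $P(x)\cap C$ is at distance greater than $\ell_C-2b_C>b_C$ from $o$. By Lemma 6(b) and connectedness, $P(x)$ lies in $C$ and meets no other level-one cell.

Call $C$ *heavy* if more than $n/10$ vertices of $\Gamma$ are attached to it, and *light* otherwise. There are at most nine heavy cells.

We will use the following observation.

**(∗)** *If $y\in\Gamma$ and $P(y)$ contains a point $z$ of a level-one cell $C$ with $0<|z|\le3\ell_C$, then $e(\cdot)$ is defined and constant on $P(y)$, and $y\in V_{e(z)}$.*

Indeed, $y$ is attached either to $C$ or to no cell. In both cases, $P(y)$ meets every level-one cell $D$ within distance $4\ell_D$ of $o$. These balls are trees, and $P(y)$ is connected and avoids $o$. Hence $e(\cdot)$ is constant on it. Lemma 7 then gives $y\in V_{e(z)}$.

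### 6.1 The test function

Extending a function across relators with decaying gradient is in the spirit of constructions of $\ell^p$-cohomology classes by Bourdon and Bourdon–Kleiner; see [BK]. We use unit vectors so that the extension preserves variance.

For nonnegative unit vectors $u,v\in\ell^p$ and $t\in[0,1]$, put
$$[u,v]_t=\frac{(1-t)u+tv}{\|(1-t)u+tv\|}.$$
The denominator is at least $1/2$, so
$$\|[u,v]_t-[u,v']_{t'}\|\le4\big(|t-t'|\,\|u-v\|+\|v-v'\|\big).\tag{11}$$

Our coordinates are the vertex $o$, the edges at $o$, the light cells, and the pairs $(C,v)$ with $C$ heavy and $v$ a branch vertex of $C$. The last two kinds are called *cell coordinates*.

On a light cell put $\psi_C=\delta_C$. On a heavy cell put
$$\psi_C(x)=[\delta_{(C,v)},\delta_{(C,v')}]_s$$
when $x$ lies a fraction $s$ of the way along a subdivided edge from $v$ to $v'$. This map is $8/L_C$-Lipschitz.

For any cell of positive level, set
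$$t_C(x)=\min\{1,\ (d_C(x,T_C)/\ell_C-1)_+\}.$$
Define $\Phi(o)=\delta_o$. On each level-one cell $C$, put
$$\Phi(x)=[\delta_{e(x)},\psi_C(x)]_{t_C(x)}\qquad(x\ne o).$$
On each cell $C$ of higher level, choose a vertex $z_C\in T_C$ and inductively put
$$\Phi(x)=[\Phi(r_C(x)),\Phi(z_C)]_{t_C(x)}.$$
When $t_C(x)=1$, these formulas mean their second entry, so the first need not be defined.

The definitions agree with the preceding level. On overlaps of cells of the same level they agree by Lemma 6(b), since there $t_C=0$ and the stems coincide. Thus $\Phi$ is a well-defined map from $X$ to the unit sphere. By (9),
$$\operatorname{supp}\Phi(x)\subset\bigcup_{z\in P(x)}\operatorname{supp}\Phi(z).\tag{12}$$

**Lemma 8.** *For each $x\in\Gamma$, the supports of $\Phi(x)$ and $\Phi(y)$ meet for at most $2n/3$ vertices $y\in\Gamma$.*

*Proof.* For $x=o$, only $y=o$ is possible. Let $x\ne o$. Let $Y_1$ consist of the $y$ sharing an edge coordinate with $x$, and $Y_2$ of those sharing a cell coordinate.

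By (12) and (∗), $\Phi(x)$ has at most one edge coordinate $e$, and then $Y_1\subset V_e$. So $|Y_1|\le n/2$. If $Y_2$ is nonempty, then $x$ and all of $Y_2$ are attached to one cell $C$. If $C$ is light, $|Y_1\cup Y_2|\le n/2+n/10$.

Suppose $C$ is heavy, and write $\ell=\ell_C$. Points whose $\psi_C$-supports meet are at distance at most $2L_C$ in $C$. By (12), Lemma 7 and (7),
$$P(y)\subset B_C(z,2L_C+4b_C)\subset B_C(z,\ell/2)\qquad(z\in P(x),\ y\in Y_2).$$
Moreover, $|z|>\ell-2b_C>\ell/2$ for every $z\in P(x)$.

If some $z\in P(x)$ has $|z|<2\ell$, this last ball avoids $o$ and lies in the tree $B_C(o,3\ell)$. So $e(\cdot)=e(z)$ on it. By (∗), $Y_1\cup Y_2\subset V_{e(z)}$, and (10) applies.

Otherwise $Y_1$ is empty. Choose $z\in P(x)$, so that $|z|\ge2\ell$. For $y\in Y_2$, a geodesic from $o$ to $y$ passes within $\ell/2$ of $z$. Therefore
$$d(z,y)\le|y|-|z|+\ell\le|y|-|z|/2.$$
For all other $y$, we have $d(z,y)\le|y|+|z|$. Minimality of $o$ gives $|Y_2|/2\le n-|Y_2|$. ∎

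### 6.2 Decay of the gradient

For an edge $e=xy$, put $w(e)=\|\Phi(x)-\Phi(y)\|\le2$. Lemmas 8 and 1(b) give
$$h_p(\Gamma)\le12\Big(\frac1n\sum_{e\in E\Gamma}w(e)^p\Big)^{1/p}.\tag{13}$$

A *source* is either the edge set of a heavy cell, with the type of that cell, or the set of edges at $o$. Give the latter type $0$, and put $L_0=1$ and $N_0=\deg X$. There are at most ten sources.

**Lemma 9.** *If $w(e)\ne0$, there is a chain $e_0\to_{j_1}e_1\to_{j_2}\cdots\to_{j_k}e_k=e$, with $k\ge0$ and $e_0$ in a source of some type $j_0$, such that*
$$w(e)\le\frac{34}{L_{j_0}}\prod_{i=1}^k\lambda_{j_i}.\tag{14}$$

*Proof.* We induct on the least level of a cell $C$ containing $e$. Edges at $o$ satisfy (14) with $k=0$. So do the other edges of heavy cells, since (11) gives
$$w(e)\le4(2/\ell_C+8/L_C)\le34/L_C.$$

For an edge of a light cell not incident to $o$, we have $w(e)\le8/\ell_C$. Also $w(e)=0$ unless both endpoints are within $2\ell_C$ of $o$. A one-step chain from an edge at $o$ suffices.

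Now suppose $C$ has level at least two and type $j$. Since $w(e)\ne0$, both endpoints of $e$ are within $2\ell_C$ of $T_C$. Since $e\not\subset T_C$, the girth bound shows that their stems end at the same vertex $r$. By (11) and Lemma 6(a),
$$w(e)\le\frac4{\ell_C}\|\Phi(r)-\Phi(z_C)\|\le\lambda_j\max_{e'\subset T_C}w(e').$$
A maximizing edge satisfies $e'\to_je$ and lies in a cell of lower level. Extend its chain. ∎

Fix such a chain, with its source, for each edge with $w(e)\ne0$.

**Case (I).** Put $J=j_0+\cdots+j_k$. If $J>0$, then (14), the bound $\lambda_j\le1/(2L_j)$ and (5) give
$$w(e)\le\frac{34\cdot2^{-k}}{L(8^{\max_i j_i})}\lesssim\frac{2^{-k}(k+1)^A}{L(8^J)}\lesssim\frac1{L(8^J)}.$$

There are at most $2^s$ sequences of positive integers with sum at most $s$. Since $N_j,M_j\le2^{12j}$ for $j\ge j_*$, there are $O(2^{13s})$ chains with $J\le s$.

Take $s=(\log_2n)/26$. By (5), all but $O(\sqrt n)$ edges satisfy $w(e)\lesssim1/L(n)$. Hence (13) gives
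$$h_p(\Gamma)\lesssim\frac1{L(n)}+n^{-1/(2p)}\lesssim\frac1{L(n)},$$
where the last step uses that $L$ is at most polylogarithmic.

**Case (II).** Put $u=\max(p,q)$. Let $E$ be the set of edges of $\Gamma$ assigned to a given source, of type $j$. Since every $\lambda_i\le1$, inequality (14) gives $w\le34/L_j$ on $E$. Summing (14) over chains and using (8) also gives
$$\sum_{e\in E}w(e)^u\le N_j\Big(\frac{34}{L_j}\Big)^u\sum_{k\ge0}\Big(\sum_iM_i\lambda_i^u\Big)^k\le2N_j\Big(\frac{34}{L_j}\Big)^u.$$
Since $|E|=O(n)$, Hölder's inequality and (6) yield
$$\Big(\frac1n\sum_{e\in E}w(e)^p\Big)^{1/p}\lesssim\frac{\min\{1,(N_j/n)^{1/u}\}}{L(N_j)}\le\omega_u(n)=\omega_p(n).$$
Sum over the at most ten sources and apply (13).

In both cases $h_p(\Gamma)\lesssim\omega_p(n)$. Since $n\omega_p(n)$ is non-decreasing, $\Pi_{G,p}(n)\lesssim n\omega_p(n)$. Together with §4.3, this proves Theorem B. ∎
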